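\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\let\eps\varepsilon
\let\rho\varrho
\def\Pr{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\RG{\mathbb{G}}
\def\tauH{\tau^{\mathrm{H}}}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Packing Hamilton cycles in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C45, 05C70}
\keywords{random graph, graphon, Hamilton cycle, packing, hitting time}

\begin{document}
\begin{abstract}
Alon and Krivelevich proved that, for fixed $k$, the random subgraph process on a graph of minimum degree $(\frac12+\eps)n$ acquires $k$ edge-disjoint Hamilton cycles exactly when its minimum degree reaches $2k$. Frieze asked whether $k$ may grow with $n$. We show that it may up to order $\ln n$, and in general no further. For every dense robust expander we express the hitting time through the minimum degree and one flow parameter of the base graph, and this locates the transition.

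We also treat sparsified graphon models $\RG(n,pW)$ whenever $\RG(n,W)$ is asymptotically almost surely Hamiltonian. We find the number of edge-disjoint Hamilton cycles asymptotically for all $p$. If the degrees of $W$ are not bounded away from zero, this number is exactly $\lfloor\delta/2\rfloor$ for all $p$.
\end{abstract}
\maketitle

\section{Introduction}
Let $h(G)$ be the largest number of edge-disjoint Hamilton cycles in a graph $G$. Clearly $h(G)\le\lfloor\delta(G)/2\rfloor$, and in Erd\H{o}s--R\'enyi random graphs this bound is attained. Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that asymptotically almost surely (a.a.s.) the random graph process becomes Hamiltonian when its minimum degree reaches~2. Bollob\'as and Frieze~\cite{BF} extended this to any fixed number of cycles. Frieze and Krivelevich~\cite{FK} conjectured that $\RG(n,p)$ a.a.s.\ satisfies $h=\lfloor\delta/2\rfloor$ for every $p=p(n)$, and this was confirmed in~\cite{BKS,KS,KKO,KO}.

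We study two inhomogeneous versions of the problem. In the first, the edges of a \emph{base graph} $\Gamma$ on $n$ vertices are revealed in a uniformly random order. Let $\tau_{2k}$ be the first step at which $\delta\ge2k$, and let $\tauH_k$ be the first step at which $h\ge k$. Johansson~\cite{Joh} proved that a.a.s.\ $\tauH_1=\tau_2$ when $\delta(\Gamma)\ge(\frac12+\eps)n$. Alon and Krivelevich~\cite{AK} obtained $\tauH_k=\tau_{2k}$ for fixed $k$, for these graphs and for two classes of pseudorandom graphs. Frieze~\cite[Problem~26]{Frieze} asked whether $k$ can tend to infinity. The method of~\cite{AK} reaches $k=o(\ln\ln n)$. Chen, Chen, Im and Wang~\cite{CCIW} recently reached $k\le c\min\{d,\ln n\}$ for $d$-regular graphs whose nontrivial eigenvalues are at most a small multiple of $d$ in absolute value.

In the second version we are given a \emph{graphon}, a symmetric measurable function $W:[0,1]^2\to[0,1]$. The graph $\RG(n,pW)$ has independent uniform types $x_1,\dots,x_n$, and given the types, the pairs $ij$ are edges independently with probabilities $pW(x_i,x_j)$. Let $\mu$ be the Lebesgue measure, $\deg_W(x):=\int W(x,y)\,\mathsf{d}y$ and $g_W(\alpha):=\mu(\{x:\deg_W(x)\le\alpha\})$. Consider the following conditions.
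\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $W$ is \emph{connected}: $\int_{X\times X^c}W>0$ whenever $0<\mu(X)<1$.
\item\label{G2} $g_W(\alpha)=o(\alpha)$ as $\alpha\searrow0$.
\item\label{G3} $W$ has no \emph{peninsula}: there are no disjoint sets $A,A'$ with $0<\mu(A)\le\frac12$ and $\mu(A')=1-2\mu(A)$ such that $W$ vanishes almost everywhere on $A\times(A\cup A')$.
\end{enumerate}
Hladk\'y and Viswanathan~\cite{HV} showed that the first two characterize a.a.s.\ connectivity of $\RG(n,W)$. Garbe, Hladk\'y and Piga~\cite{GHP} showed that all three characterize a.a.s.\ Hamiltonicity.

\subsection{Our results}
In an irregular graph the minimum degree is not the only obstacle to a large packing. We describe the second obstacle in a language that covers both models.

\begin{definition}
A \emph{weighted graph} on an $n$-element set $V$ is a symmetric function $w:V^2\to[0,1]$ with zero diagonal. Write $w(S,T):=\sum_{u\in S,v\in T}w(u,v)$, $d_v:=w(\{v\},V)$, $d_*:=\min_vd_v$, and
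\[
\rho(w):=\min\left\{\frac{w(S,T)}{|S|+|T|-n}\;:\;S,T\subseteq V,\ |S|+|T|>n\right\}.
\]
Graphs are regarded as $\{0,1\}$-valued weighted graphs. For a graphon, let $\rho(W)$ be the infimum of $\int_{S\times T}W\big/(\mu(S)+\mu(T)-1)$ over all $S,T$ with $\mu(S)+\mu(T)>1$.
\end{definition}

\begin{fact}\label{fact:rho}
If $f\le w$ is a weighted graph with all degrees equal to $r$, then $r\le\rho(w)$. In particular, $h(G)\le\rho(G)/2$ for every graph $G$.
\end{fact}
Indeed, $w(S,T)\ge f(S,T)\ge r|S|-r(n-|T|)$. Taking $T=V$ also shows that $\rho(w)\le d_*$.

We consider sequences of weighted graphs with $n\to\infty$ that satisfy two conditions.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} For each $\eta>0$ there is $\gamma>0$ such that, for large $n$, we have $|\{v:d_v\le y\}|\le\eta y$ for all $y\in[0,\gamma n]$.
\item\label{W2} For each $\gamma>0$ there is $\nu>0$ such that, for large $n$, we have $w(S,T)\ge\nu n^2$ whenever $|S|,|T|\ge\gamma n$ and $|S|+|T|\ge(1-\nu)n$.
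\end{enumerate}
Condition~\ref{W2} is a form of robust expansion (see~\cite{KO}). We call graphs with minimum degree $\Omega(n)$ that satisfy~\ref{W2} \emph{dense robust expanders}. They satisfy~\ref{W1} trivially, and they include all base graphs of linear degree considered in~\cite{AK}; see Section~\ref{ssec:hosts}.

\begin{theorem}\label{thm:host}
Suppose that $\Gamma$ is a dense robust expander, $\eps\in(0,1)$ is fixed, and $k=k(n)$ satisfies $1\le k\le(1-\eps)\rho(\Gamma)/2$. Set $m_k:=2k\,e(\Gamma)/\rho(\Gamma)$. Then a.a.s.
\[
\max\{\tau_{2k},(1-\eps)m_k\}\le\tauH_k\le\max\{\tau_{2k},(1+\eps)m_k\}.
\]
\end{theorem}

Comparing $\tau_{2k}$ with $m_k$ answers Frieze's question.

\begin{corollary}\label{cor:frieze}
Let $\Gamma$, $\eps$ and $k$ be as in Theorem~\ref{thm:host}.
\begin{enumerate}[label=(\alph*)]
\item\label{cor:a} There is $c>0$ such that a.a.s.\ $\tauH_k=\tau_{2k}$ if $k\le c\ln n$. If $\Gamma$ is regular, then $c$ can be any constant.
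\item\label{cor:b} Suppose that $\delta(\Gamma)=(\beta+o(1))n$ and $\rho(\Gamma)=(\rho+o(1))n$ with $\rho<\beta$, and that $\Omega(n)$ vertices have degree $(\beta+o(1))n$. Set
\[
k^*:=\frac{\rho\ln n}{2\big(\beta-\rho-\rho\ln(\beta/\rho)\big)}.
\]
Then a.a.s.\ $\tauH_k=\tau_{2k}$ if $k\le(1-\eps)k^*$, and a.a.s.\ $\tauH_k>\tau_{2k}$ if $k\ge(1+\eps)k^*$.
\end{enumerate}
\end{corollary}

Here is an example, modelled on the extremal graphs in~\cite{KLO}. Let $A$ induce five disjoint cliques of order $0.12n$, and join the other $0.4n$ vertices to everything. Then $\beta=0.52$. The pair $S=T=A$ gives $\rho\le0.36$. Weight~1 on the edges inside $A$ and weight $0.6$ on the edges leaving $A$ give equality, by Fact~\ref{fact:rho}. So for this graph the hitting time theorem is true for $k\le6.5\ln n$ and false for $6.6\ln n\le k\le 0.17n$.

For graphons we obtain the following counterpart of the Frieze--Krivelevich conjecture.

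\begin{theorem}\label{thm:graphon}
Suppose that $W$ satisfies \ref{G1}--\ref{G3}, and let $\beta:=\essinf\deg_W$. Let $p=p(n)\in(0,1]$ be arbitrary and $G\sim\RG(n,pW)$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta=0$, then a.a.s.\ $h(G)=\lfloor\delta(G)/2\rfloor$.
\item If $\beta>0$, then $\rho(W)>0$, and for every $\eps>0$ a.a.s.
\[
\min\left\{\left\lfloor\tfrac{\delta(G)}2\right\rfloor,(1-\eps)\tfrac{\rho(W)np}2\right\}\le h(G)\le\min\left\{\left\lfloor\tfrac{\delta(G)}2\right\rfloor,(1+\eps)\tfrac{\rho(W)np}2\right\}.
\]
\end{enumerate}
\end{theorem}

Both theorems are derived in Section~\ref{sec:derive} from one statement. Given $w$, assign independent uniform labels $U_e\in[0,1]$ to the pairs of $V$, and for $t\in(0,1]$ let $G_t$ consist of the pairs with $U_e\le t\,w(e)$.

\begin{theorem}\label{thm:main}
Suppose that $w$ satisfies \ref{W1} and~\ref{W2}, that $\eps\in(0,1)$, and that $p=p(n)\in(0,1]$. Suppose further that either $d_*=o(n)$, in which case set $K:=\infty$, or $d_*=\Omega(n)$, in which case set $K:=\lfloor(1-\eps)p\rho(w)/2\rfloor$. Then a.a.s.\ for all $t\in[p,\min\{2p,1\}]$,
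\[
h(G_t)\ge\min\{\lfloor\delta(G_t)/2\rfloor,K\}.
\]
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\subsection{Comparison with earlier work}
Our starting point is the connectivity proof of Hladk\'y and Viswanathan~\cite{HV}. They treat small and linear-sized sets separately. A small set is controlled through its member of largest degree, and~\ref{G2} makes the resulting union bound over all degree scales converge. Condition~\ref{W1} is a finite form of~\ref{G2}. In Lemma~\ref{lem:small} we adapt their idea to get expansion instead of connectivity, in a form that survives the removal of most edges at each vertex. The same tail condition controls the vertices of almost minimum degree in Lemma~\ref{lem:low}.

Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~\cite{GKP} proved a hitting time theorem for connectivity under \ref{G1} and~\ref{G2}. Johansson~\cite{Joh2} packed a fixed number of Hamilton cycles in weighted random graphs under a spectral condition. The role of regular spanning subgraphs in packing problems for deterministic dense graphs is well known~\cite{KLO,KO,FKS}.

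Completing path systems to Hamilton cycles with reserved edges is the strategy of~\cite{KS,KKO}. We use P\'osa rotations~\cite{Posa} and a union bound over sparse subgraphs as in~\cite{BKS}. Boosters consisting of two edges are due to Montgomery~\cite{Mont} and are used in~\cite{AK}. Under~\ref{W2} alone the ends of a path can be far apart in the base graph, so we need longer boosters. Their construction in Lemma~\ref{lem:steer} is the main new step.

\subsection{Notation}
We write $\deg_G(v,S)$ for the number of neighbours of $v$ in $S$, and $N_G(S)$ for the set of all vertices with a neighbour in $S$. In $e_G(S,T)$ we count ordered pairs. A \emph{linear forest} is a graph whose components are paths. We use the inequalities of Chernoff, Harris and Janson as in~\cite{JLR}. Throughout, $n$ is sufficiently large.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Set $p^+:=\min\{2p,1\}$, $G^+:=G_{p^+}$, $\lambda_v:=pd_v$, $\lambda:=pd_*$ and $k(t):=\min\{\lfloor\delta(G_t)/2\rfloor,K\}$. We may pass to subsequences. If $np$ is bounded, then $G^+$ a.a.s.\ has an isolated vertex and there is nothing to prove. So we assume that $np\to\infty$, and also that $\lambda/\ln(2/p)$ is bounded or tends to infinity.

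By~\ref{W1} we have $d_*\to\infty$, and there is a constant $C_0\ge1$ with $|\{v:d_v\le y\}|\le C_0y$ for all $y\ge0$. Integration by parts gives, for all $b,\Lambda,y>0$,
\begin{equation}\label{eq:tail}
\sum_{v:\lambda_v\ge\Lambda}e^{-b\lambda_v}\le\frac{2C_0}{bp}\,e^{-b\Lambda/2}
\qquad\text{and}\qquad
\sum_{v:d_v\ge y}d_v^{-2}\le\frac{2C_0}{y}.
\end{equation}

\begin{fact}\label{fact:second}
If $t\to0$ and the expected number of vertices of degree at most $x$ in $G_t$ tends to infinity, then a.a.s.\ $\delta(G_t)\le x$.
\end{fact}
To see this, note that the degrees of $u$ and $v$ are independent once the pair $uv$ is ignored. So the probability that both are at most $x$ is at most $(1-t)^{-2}$ times the product of the two probabilities, and Chebyshev's inequality applies.

The plan is to prepare one almost spanning linear forest for each future cycle. That forest already contains the two edges to be used at each vertex of almost minimum degree. Every other vertex has spare edges at all times, and these provide a sparse expander in which we can rotate. A few edges from a separate reserve then complete the cycle.

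\subsection{Vertices of almost minimum degree}
We use the theorem of Borodin, Kostochka and Woodall~\cite{BKW}: if each edge $uv$ of a bipartite graph has a list of at least $\max\{\deg(u),\deg(v)\}$ colours, then the edges can be properly coloured from their lists.

\begin{lemma}\label{lem:low}
There is $\alpha>0$ such that a.a.s.\ the following holds for all $t\in[p,p^+]$ with $k:=k(t)\ge1$. There are a set $L$ of $o(n)$ vertices, meeting $o(n^2p)$ edges of $G^+$, and edge-disjoint linear forests $P_1,\dots,P_k\subseteq G_t$ such that for each $i$,
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} every edge of $P_i$ meets $L$, and the vertices of degree $2$ in $P_i$ are exactly those of $L$;
\item\label{L2} if $Z_i$ is the set of vertices covered by the edges of $P_i$, then every $v\notin L$ satisfies $\deg_{G_t}(v,V\setminus Z_i)\ge2k+2\alpha\lambda_v+12$.
\end{enumerate}
\end{lemma}
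\begin{proof}
\emph{Case 1: $\lambda/\ln(2/p)$ is bounded.} Then $p\to0$, since $d_*\to\infty$. Write $\ell:=\ln(1/p)$ and fix $C\ge1$ with $\lambda\le C\ell$. Call $v$ \emph{large} if $\lambda_v>\Lambda:=200C\ell$, and \emph{small} otherwise. There are $O(\ell/p)$ small vertices. By Chernoff's bound and~\eqref{eq:tail}, a.a.s.\ $\delta(G^+)\le10C\ell$, each large $v$ has $\deg_{G_p}(v)\ge\lambda_v/2$, and each small $v$ has $\deg_{G^+}(v)\le\ell^2$.

Let $\theta>0$ be a sufficiently small constant depending on $C$, and $s:=\lceil\theta\ell\rceil$. Boundedly many intervals $[p_1,p_2]$ with $p_2\le(1+\theta)p_1$ cover $[p,p^+]$, so it suffices to treat one of them. Write $\deg_1$ and $\deg_2$ for degrees in $G_{p_1}$ and $G_{p_2}$. Let $x$ be the least integer such that $x\ge 10C\ell$ or $\sum_v\Pr[\deg_2(v)\le x]\ge\ell$. By Fact~\ref{fact:second}, a.a.s.\ $2k(t)\le\delta(G_{p_2})\le x$ on the whole interval. So we may assume $x\ge1$. We have $\sum_v\Pr[\deg_2(v)\le x-1]<\ell$. Set
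\[
L:=\{v:\deg_1(v)\le x+s\},\qquad L^*:=\{v:\deg_1(v)\le x+s+1\}.
\]
A.a.s.\ all vertices of $L^*$ are small.

Fix a small $v$. The probability $\Pr[\deg_1(v)=j]$ is proportional to the $j$th elementary symmetric polynomial in the odds of the edges at $v$, and these odds sum to at most $4\lambda_v$. Hence $\Pr[\deg_1(v)=j+i]\le\Pr[\deg_1(v)=j](4\lambda_v)^i/i!$. Also, given $G_{p_1}$, the vertex $v$ gains no edge by time $p_2$ with probability at least $e^{-8\theta\lambda_v}$. Therefore
\[
\frac{\Pr[v\in L^*]}{\Pr[\deg_2(v)\le x-1]}\le e^{8\theta\lambda_v}\sum_{i=0}^{s+2}\frac{(4\lambda_v)^i}{i!}\le e^{12\theta\Lambda}\theta^{-(s+2)}\le p^{-1/20}
\]
by the choice of $\theta$. So the expected number of small vertices in $L^*$ is at most $\ell p^{-1/20}$. Consequently $Z^*:=L^*\cup N_{G^+}(L^*)$ a.a.s.\ has at most $p^{-1/4}$ vertices, and $L$ meets at most $p^{-1/4}$ edges of $G^+$.

For $v\in V$, let $L^v$ be the set of vertices of degree at most $x+s$ in $G_{p_1}-v$, and let $Z^v:=L^v\cup N_{G^+-v}(L^v)$. Then $L\setminus\{v\}\subseteq L^v$ and $Z^v\subseteq Z^*$, and $Z^v$ is independent of the labels at $v$. Condition on the other labels, with $|Z^v|\le p^{-1/4}$. Then $v$ has at least $j$ neighbours in $Z^v$ in $G^+$ with probability at most $(2p^{3/4})^j$. We use this in two ways.

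First, by Harris' inequality, the probability that $v$ is in $L$ and has such a neighbour is at most $2p^{3/4}\Pr[v\in L]$. Summing over small $v$ gives $o(1)$. So a.a.s.\ no two vertices of $L$ are adjacent or have a common neighbour in $G^+$. Splitting $2k$ edges of $G_t$ at each vertex of $L$ into $k$ pairs gives forests satisfying~\ref{L1}.

Second, a union bound with~\eqref{eq:tail} shows that a.a.s.\ each small $v$ has at most one neighbour in $Z^v$, and each large $v$ has at most $\lambda_v/8$. For $v\notin L$ we have $Z_i\setminus\{v\}\subseteq Z^v$. Thus $\deg_{G_t}(v,V\setminus Z_i)$ is at least $2k+s$ if $v$ is small, and at least $3\lambda_v/8\ge2k+\lambda_v/4$ if $v$ is large. This gives~\ref{L2} with $\alpha=\theta/(800C)$.

\smallskip
\emph{Case 2: $\lambda/\ln(2/p)\to\infty$.} By Chernoff's bound and~\eqref{eq:tail}, a.a.s.\ all $v$ satisfy $\deg_{G_p}(v)\ge(1-o(1))\lambda_v$ and $\deg_{G^+}(v)\le3\lambda_v$. If $d_*=\Omega(n)$, then $2k\le(1-\eps)\lambda$, and we take $L=\emptyset$ and $\alpha=\eps/4$.

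Suppose that $d_*=o(n)$. Then $0.4\lambda\le k\le1.5\lambda$. Let $L:=\{v:d_v\le10d_*\}$. By~\ref{W1}, $|L|=o(d_*)$, that is, $p|L|=o(\lambda)$. At most $30\lambda|L|=o(n^2p)$ edges of $G^+$ meet $L$. With $j:=\lceil\lambda/5\rceil$,
\[
\sum_{y\in V}\Pr[\deg_{G^+}(y,L)\ge j]\le\sum_{y\in V}\frac{w(\{y\},L)}{|L|}\cdot\frac{(2p|L|)^j}{j!}\le10d_*e^{-\lambda}=o(1).
\]
So a.a.s.\ every vertex has at most $\lambda/5\le k/2$ neighbours in $L$.

Colour the edges of $G_t[L]$ greedily and properly with colours $1,\dots,k$. For $v\in L$ let $j_v:=\deg_{G_t}(v,L)$, and select $2k-j_v$ edges of $G_t$ from $v$ to $V\setminus L$. Split $v$ into two copies. One copy receives $k$ of these edges, each with the list of all colours. The other receives the remaining $k-j_v$ edges, each with the list of the $k-j_v$ colours not yet used at $v$. Vertices outside $L$ have degree at most $k/2\le k-j_v$ in this bipartite graph, so it can be coloured from the lists by~\cite{BKW}. Let $P_i$ be the $i$th colour class. It has degree~2 on $L$ and degree at most~1 elsewhere, and it induces a matching on $L$. So it is a linear forest satisfying~\ref{L1}.

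The construction depends only on $k$ and on the edges of $G_t$ that meet $L$. Hence, given the labels of the pairs meeting $L$, only $O(\lambda^3|L|)=O(\lambda^4/p)$ sets $Z_i$ can arise as $t$, $k$ and $i$ vary. The remaining labels are independent of these sets, and $|Z_i\setminus L|\le2|L|$. So for $v\notin L$ we have $\Pr[\deg_{G^+}(v,Z_i\setminus L)\ge\lambda_v/5]\le e^{-\lambda_v}$. By~\eqref{eq:tail}, a.a.s.\ none of these events occurs. Then $v$ has at most $0.3\lambda_v$ neighbours in $Z_i$. Since $2k\le0.3\lambda_v$, we get~\ref{L2} with $\alpha=0.1$.
\end{proof}

Fix this $\alpha$, and fix $\xi>0$. We shall show that the conclusion of Theorem~\ref{thm:main} fails with probability at most $2\xi+o(1)$.

\subsection{Expansion of small sets}
Suppose that $L\subseteq V$ and that each $v\notin L$ is given a set $A_v$ of at least $\max\{12,\alpha\lambda_v\}$ of its neighbours in $G^+$. Let the vertices $v\notin L$ independently \emph{pick} uniformly random $12$-element sets $D(v)\subseteq A_v$, and write $D(S):=\bigcup_{v\in S}D(v)$. In the next lemma the sets $A_v$ may depend on $G^+$ in any way.

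\begin{lemma}\label{lem:small}
There is $c\in(0,1)$ such that with probability at least $1-\xi$ the graph $G^+$ has the following property. For every choice of $L$ and $(A_v)$, with probability at least $\frac23$ the picks satisfy $|D(S)|\ge4|S|$ for all $S\subseteq V\setminus L$ with $|S|\le cn$.
\end{lemma}
\begin{proof}
Let $R$ be a large constant. Call a nonempty set $A$ \emph{heavy} if $d_v\ge R|A|$ for all $v\in A$. By~\ref{W1} with $\eta=1/(2R)$, there is $c$ such that in each set $S$ of size at most $cn$, at least half of the vertices have $d_v>R|S|$. If $|D(S)|<4|S|$, then the set $A$ of those vertices satisfies $|D(A)|<8|A|$. Replace $A$ by a minimal subset with this property. This set is heavy.

For nonempty $X\subseteq D(A)$, let $A'$ be the set of vertices of $A$ that pick an element of $X$. By minimality, $|X|\le|D(A)|-|D(A\setminus A')|<8|A'|$. By Hall's theorem we can give each $y\in D(A)$ an \emph{owner} $v\in A$ with $y\in D(v)$ so that no vertex owns more than 8 elements. Each $v\in A$ has at least four picks that it does not own, and each pair $vy$ arises in this way from at most two vertices. So, by Hall's theorem again, we can select two such picks for each $v$ so that all the corresponding pairs are distinct.

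We have found a \emph{witness}. By this we mean a heavy set $A$ together with, for each $v\in A$, a set $O_v\subseteq V\setminus A$ of size at most 8 and a two-element set $X_v\subseteq(A\cup\bigcup_uO_u)\setminus O_v$, such that the pairs $vy$ with $v\in A$ and $y\in O_v\cup X_v$ are all distinct. (Take for $O_v$ the elements outside $A$ owned by $v$.) Define the \emph{cost} of a witness as $\prod_{v\in A}(12/(\alpha\lambda_v))^{|O_v|+2}$. Whatever the sets $A_v$ are, the cost is an upper bound on the probability that $O_v\cup X_v\subseteq D(v)$ for all $v\in A$. Let $\Phi$ be the total cost of the witnesses whose pairs are all edges of $G^+$. It suffices to show that $\Phi\le\frac13$ with probability at least $1-\xi$.

In $\Exp[\Phi]$, a pair $vy$ contributes a factor of at most $24w(v,y)/(\alpha d_v)$. Fix $A$ and let $a:=|A|$. Summing over $X_v$ gives at most $(9a\cdot24/(\alpha d_v))^2$. Summing then over $O_v$ gives at most $\sum_{j\le8}(24/\alpha)^j$. So, for a constant $C=C(\alpha)$, by~\eqref{eq:tail},
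\[
\Exp[\Phi]\le\sum_{a\ge1}\frac1{a!}\Bigg(C\sum_{v:d_v\ge Ra}\frac{a^2}{d_v^2}\Bigg)^a\le\sum_{a\ge1}\left(\frac{2eCC_0}{R}\right)^a.
\]
This is at most $\xi/3$ for large $R$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Boosters}
Set $\gamma:=c/(16C_0)$. By~\ref{W2} there is $\nu\in(0,\gamma]$ such that $w(S,T)\ge2\nu n^2$ whenever $|S|,|T|\ge\gamma n$ and $|S|+|T|\ge(1-\nu)n$. Set
\[
J:=\lceil2/\nu\rceil,\quad M:=2J+1,\quad\omega:=\frac{\nu}{4J},\quad\sigma:=\frac{\nu\omega}8,\quad q:=\min\left\{\frac\alpha2,\frac\eps3\right\}.
\]
Let $\eps_0>0$ be a constant that is sufficiently small in terms of all of the above and of the constants in \ref{W1}, \ref{W2} and, if applicable, in $d_*=\Omega(n)$. Property~\ref{B2} below is an ordered version of the induced matching lemma of Ruzsa and Szemer\'edi~\cite{RS}.

\begin{lemma}\label{lem:clean}
There are a constant $\kappa>0$ and a graph $B$ on $V$ with the following properties.
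\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Each edge of $B$ has weight at least $\kappa$, and the other pairs have total weight at most $\eps_0n^2$.
\item\label{B2} If $u_1v_1,\dots,u_sv_s$ are edges of $B$, where $s\ge\sigma n$, the $u_i$ are distinct and the $v_i$ are distinct, then $u_iv_j\in E(B)$ for at least $\kappa n^2$ pairs $i<j$.
\item\label{B3} $e_B(S,T)\ge\nu n^2$ whenever $|S|,|T|\ge\gamma n$ and $|S|+|T|\ge(1-\nu)n$.
\item\label{B4} At most $cn/2$ vertices have degree less than $3\gamma n$ in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d:=\eps_0/4$ and $\eps':=\min\{d/2,\sigma/4\}$. Apply Szemer\'edi's regularity lemma, with parameter $\eps'$ and at least $1/\eps'$ clusters, to the graph of the pairs of weight at least $d$. Let $B$ consist of the edges in $\eps'$-regular pairs of density at least $d$. The weight outside $B$ is at most $(d+3\eps')n^2$, which gives \ref{B1} and~\ref{B3}. A vertex counted in~\ref{B4} has $d_v\le4\gamma n$ or has weight at least $\gamma n$ outside $B$. There are at most $4C_0\gamma n+2\eps_0n/\gamma\le cn/2$ such vertices.

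For~\ref{B2}, let $n'$ be the size of a cluster. For all but $\eps'n+O(1)$ indices $l$, the cluster of $u_l$ contains at least $\eps'n'$ vertices $u_i$ with $i<l$. Likewise, for all but $\eps'n+O(1)$ indices $l$, the cluster of $v_l$ contains at least $\eps'n'$ vertices $v_j$ with $j>l$. Some $l$ has both properties. As $u_lv_l\in E(B)$, the two clusters form a regular pair of density at least $d$. This gives at least $(d-\eps')(\eps'n')^2=\Omega(n^2)$ edges of the required form.
\end{proof}

Condition~\ref{B3} lets a set grow only slightly in one step. A single rotation reverses a long part of the path, so that two pivots may later produce the same endpoint, and the growth is lost. We therefore rotate twice in a row, with nearby pivots, which restores the orientation almost everywhere.

\begin{lemma}\label{lem:steer}
There is $c_1>0$ with the following property. Let $\Pi$ be a path through all vertices of $V$, directed from $z$ to $x$, where $\deg_B(x),\deg_B(z)\ge3\gamma n$. Write $u^+$ for the successor of $u$ on $\Pi$. Suppose that all but at most $\nu n/8$ edges of $\Pi$ are declared \emph{usable}, and that the usable edges lie in $B$. Then there are at least $c_1n^{M-1}$ sequences $(u_1,\dots,u_{M-1})$ for which
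\begin{equation}\label{eq:edges}
xu_1,\quad u_1^+u_2,\quad\dots,\quad u_{M-2}^+u_{M-1},\quad u_{M-1}^+z
\end{equation}
are distinct edges of $B$ whose union with $\Pi$ contains a Hamilton cycle through all the unusable edges of $\Pi$.
\end{lemma}
\begin{proof}
Cut $\Pi$ into at most $2/\omega$ subpaths, called \emph{windows}, each with at most $\omega n$ edges. The window of a vertex $a\ne x$ is the one containing the edge $aa^+$. Call a sequence $(a_1,b_1,\dots,a_j,b_j)$ a \emph{$j$-route} if, with $b_0^+:=x$,
\begin{itemize}
\item $a_ia_i^+$ and $b_ib_i^+$ are usable edges in the same window, and $b_i$ precedes $a_i$;
\item different indices $i$ use different windows;
\item $b_{i-1}^+a_i$ and $a_i^+b_i$ are edges of $B$.
\end{itemize}
The \emph{end} of the route is $b_j^+$. Perform successively the operations
\[
z\cdots b_i\,b_i^+\cdots a_i\,a_i^+\cdots b_{i-1}^+\quad\longmapsto\quad z\cdots b_i\,a_i^+\cdots b_{i-1}^+\,a_i\cdots b_i^+.
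\]
The $i$th operation reverses only the segment from $b_i^+$ to $a_i$. So the windows not yet used stay intact and keep their direction, and the next operation is possible. We obtain a spanning path from $z$ to $b_j^+$. It contains all unusable edges of $\Pi$ and all $2j$ added edges, in distinct positions. Thus it suffices to find $c_1n^{2J}$ many $J$-routes whose end is adjacent to $z$ in $B$.

Let $\kappa_j:=(\kappa\nu/2)^j$. A $j$-route \emph{reaches} $a\neq x$ if its end is adjacent to $a$ in $B$ and it does not use the window of $a$. Let $R_j$ be the set of vertices reached by at least $\kappa_jn^{2j}$ many $j$-routes. For $j\ge1$, let $S_j$ be the set of vertices that are the end of at least $\kappa\kappa_{j-1}n^{2j-1}$ many $j$-routes. The empty route shows that $|R_0|\ge3\gamma n$. We claim that
\begin{align}
|S_{j+1}|&\ge|R_j|-\nu n/2&&\text{for $0\le j<J$,}\label{eq:SR}\\
|R_j|&\ge\min\{|S_j|+\nu n,(1-\gamma)n\}&&\text{for $1\le j<J$, if $|S_j|\ge\gamma n$.}\label{eq:RS}
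\end{align}

For~\eqref{eq:SR}, let $R'$ be the set of $b\in R_j$ such that $bb^+$ is usable. Call $b\in R'$ \emph{good} if at least $\kappa n$ later vertices $a\in R'$ in its window satisfy $a^+b\in E(B)$. Appending $(a,b)$ to a route that reaches $a$ gives a $(j+1)$-route, so $b^+\in S_{j+1}$ for every good $b$. If $\nu n/4$ vertices of $R'$ were not good, then $\sigma n$ of them would share a window. Applying~\ref{B2} to their edges $bb^+$, in the order of $\Pi$, would show that one of them is good. As $|R_j\setminus R'|\le\nu n/8$, we get~\eqref{eq:SR}.

If~\eqref{eq:RS} fails, then~\ref{B3} applies to $S_j$ and $T:=V\setminus R_j$. For each vertex of $S_j$ fix $N:=\lceil\kappa\kappa_{j-1}n^{2j-1}\rceil$ many $j$-routes ending there. A route reaches all $B$-neighbours of its end except at most $J\omega n+1=\nu n/4+1$. So there are at least $N(\nu n^2-n(\nu n/4+1))\ge N\nu n^2/2$ pairs consisting of a route and a vertex of $T$ that it reaches. Some vertex of $T$ is therefore reached by $N\nu n/2\ge\kappa_jn^{2j}$ routes, a contradiction.

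Thus $|S_1|\ge2\gamma n$ and $|S_{j+1}|\ge\min\{|S_j|+\nu n/2,(1-2\gamma)n\}$. Hence $|S_J|\ge(1-2\gamma)n$, and $z$ has at least $\gamma n$ neighbours in $S_J$. We can take $c_1=\gamma\kappa\kappa_{J-1}$.
\end{proof}

Now \emph{mark} each pair independently with probability $q$, and let $Q$ be the graph of the marked edges of $G_p\cap B$. Suppose that $H$ is a graph on $V$, that $P\subseteq H$ is a linear forest, and that $Z$ is the set of vertices covered by the edges of $P$. Let $\dfc(H,P)$ be the least number of pairs that must be added to $H$ to create a Hamilton cycle containing $P$. Call $(H,P)$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|N_H(S)\setminus Z|\ge4|S|$ for each set $S$ of at most $cn$ vertices of degree at most~1 in $P$, and
\item\label{A2} $\dfc(H,P)+e(P)+e(H\setminus B)\le\nu n/8$.
\end{enumerate}
Adding edges of $B$ to $H$ preserves admissibility.

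\begin{lemma}\label{lem:boost}
There is $\zeta>0$ such that a.a.s.\ the following holds. Suppose that $P\subseteq H\subseteq Y\subseteq G^+$, that $e(Y)\le\zeta n^2p$, and that $(H,P)$ is admissible with $\dfc(H,P)\ge1$. Then there are $M$ edges of $Q\setminus Y$ whose addition to $H$ decreases $\dfc(H,P)$.
\end{lemma}
\begin{proof}
Fix graphs $P\subseteq H\subseteq Y$ on $V$ with the stated deterministic properties. There is a set $E_0$ of $\dfc(H,P)-1$ pairs such that $H\cup E_0$ has a Hamilton path containing $P$.

We first run P\'osa's argument. Fix one end of this path, and rotate the other end using edges of $H$ and pivots outside $Z$. All resulting paths contain $P$. Let $S$ be the set of their moving ends. Suppose that $y\in N_H(S)\setminus Z$ is neither in $S$ nor next to a vertex of $S$ on the original path. Then no rotation changes the path edges at $y$. So a rotation with pivot $y$ puts an original neighbour of $y$ into $S$, which is absurd. Hence $|N_H(S)\setminus Z|\le3|S|$, and~\ref{A1} gives $|S|>cn$. Next fix each vertex of $S$ in turn and rotate the other end. By~\ref{B4} we get at least $(cn/2)^2$ ordered pairs $(x,z)$ of vertices of $B$-degree at least $3\gamma n$, each joined by a Hamilton path of $H\cup E_0$ that contains $P$. Fix one such path $\Pi_{xz}$ for each pair.

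Declare the edges of $\Pi_{xz}$ in $B\setminus P$ usable. By~\ref{A2}, Lemma~\ref{lem:steer} applies. Altogether we obtain a family $\mathcal F$ of $\Omega(n^{M+1})$ tuples $(u_0,\dots,u_M)$, where $u_0=x$ and $u_M=z$. For each of them, adding the edges $e_1,\dots,e_M$ listed in~\eqref{eq:edges} to $H$ decreases $\dfc(H,P)$.

Suppose that we prescribe the ordered pairs $e_i$ for all $i$ in a set $I$ of size $j\ge1$. The edge $e_i$ determines $u_i$. It also determines $u_{i-1}$, directly if $i=1$, and otherwise once $u_0$ and $u_M$, and hence the path, are known. As $|I\cup(I-1)|\ge j+1$, at most $n^{M-j}$ tuples are consistent with the prescription. Thus any $j$ edges lie in $O(n^{M-j})$ tuples. In particular, if $\zeta$ is small, we may delete the tuples that use an edge of $Y$ and still have $|\mathcal F|=\Omega(n^{M+1})$.

By~\ref{B1}, $Q$ contains a binomial random subgraph of $B$ with edge probability $\pi:=q\kappa p$. The expected number of tuples whose edges all lie in this subgraph is $\mathcal E=\Omega(n^{M+1}\pi^M)$. The sum of the joint probabilities over ordered pairs of tuples sharing an edge, including equal tuples, is at most
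\[
\mathcal E\cdot\sum_{j=1}^MO\big((n\pi)^{M-j}\big)=O\big(\mathcal E\,(n\pi)^{M-1}\big).
\]
By Janson's inequality, no tuple is present with probability at most $\exp(-c_2n^2p)$, where $c_2>0$ does not depend on $P,H,Y$ or $\zeta$. This event is independent of the event $Y\subseteq G^+$. So the lemma fails with probability at most
\[
\sum_{j\le\zeta n^2p}\binom{n^2}{j}(2p)^j3^je^{-c_2n^2p}\le(\zeta n^2p+1)\left(\frac{6e}{\zeta}\right)^{\zeta n^2p}e^{-c_2n^2p},
\]
which is $o(1)$ for small $\zeta$.
\end{proof}

\subsection{Almost spanning linear forests}
We use Alon's theorem~\cite{Alon} that the edges of a graph of maximum degree at most $\Delta$ can be partitioned into $(1+o(1))\Delta/2$ linear forests, as $\Delta\to\infty$. We also need that
\begin{equation}\label{eq:rholinear}
d_*=\Omega(n)\quad\text{implies}\quad\rho(w)=\Omega(n).
\end{equation}
Indeed, let $|S|\le|T|$ and $|S|+|T|>n$. If $|S|\le d_*/2$, then $|V\setminus T|<d_*/2$, and so $w(S,T)\ge|S|d_*/2\ge(|S|+|T|-n)d_*/2$. Otherwise $w(S,T)=\Omega(n^2)$ by~\ref{W2}.

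\begin{lemma}\label{lem:forests}
A.a.s.\ the unmarked edges of $G_p$ contain edge-disjoint linear forests $F_1,\dots,F_{k_0}$, where $k_0:=k(p^+)$, such that
\[
n-e(F_i)+e(F_i\setminus B)\le\frac{\nu n}{24}\quad\text{for all $i$,}\qquad\text{and}\qquad\sum_{i=1}^{k_0}(n-e(F_i))=o(n^2p).
\]
\end{lemma}
\begin{proof}
For $r>0$ let $\phi(r):=\max_{S,T}\big(r(|S|+|T|-n)-w(S,T)\big)$. Take two copies of $V$, joined by arcs of capacities $w$, and attach them to a source and a sink by arcs of capacity $r$. The minimum cut is $rn-\phi(r)$. Symmetrizing a maximum flow gives a weighted graph $f\le w$ with all degrees at most $r$ and with degree sum $rn-\phi(r)$.

Let $\gamma':=q\nu/48$. If $d_*=\Omega(n)$, take $r:=\rho(w)$, so that $\phi(r)=0$. If $d_*=o(n)$, take $r:=\nu'n$, where $\nu'$ is given by~\ref{W2} for $\gamma'$. Then $\phi(r)\le\gamma'rn$, because $r(|S|+|T|-n)-w(S,T)$ is positive only if $\min\{|S|,|T|\}<\gamma'n$. In both cases $r=\Omega(n)$, with a constant independent of $\eps_0$.

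Keep each unmarked edge $e$ of $G_p$ with probability $f(e)/w(e)$. All expected degrees are at most $\Delta:=(1-q)pr$, which tends to infinity. Delete the edges at vertices of degree above $\Delta+\Delta^{2/3}$. By Chernoff's bound this a.a.s.\ removes $o(n\Delta)$ edges, and at least $(1-o(1))\Delta(n-\phi(r)/r)/2$ edges remain. Partition them into $m=(1+o(1))\Delta/2$ linear forests $F_i$. Then
\begin{equation}\label{eq:defects}
\sum_{i=1}^m(n-e(F_i))\le m\big(\phi(r)/r+o(n)\big)\le m(\gamma'+o(1))n.
\end{equation}
By~\ref{B1}, a.a.s.\ $e(G_p\setminus B)\le2\eps_0n^2p\le\gamma'mn/2$. So at most $qm$ forests violate the first inequality of the lemma, and at least $(1-\eps)pr/2$ forests satisfy it. If $d_*=\Omega(n)$, this number is at least $K\ge k_0$, and the second assertion follows from~\eqref{eq:defects} since $\phi(r)=0$. If $d_*=o(n)$, then a.a.s.\ $k_0\le\delta(G^+)=o(np)$. So we again have enough forests, and the second assertion is trivial.
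\end{proof}

\subsection{Constructing the cycles}
We need two more estimates. First, let $X:=\{v:\deg_Q(v)>\alpha\lambda_v\}$. The variable $\deg_Q(v)$ has mean at most $\alpha\lambda_v/2$ and variance at most $np$. On the event $v\in X$ it is at most twice its deviation from the mean. So the expected number of edges of $Q$ meeting $X$ is at most $2n\sqrt{np}$, and a.a.s.\ there are $o(n^2p)$ of them.

Second, for any $L$ and $(A_v)$ as in Lemma~\ref{lem:small}, the expected number of picked edges outside $B$ is at most
\[
\Psi:=12\sum_v\min\left\{1,\frac{\deg_{G^+\setminus B}(v)}{\alpha\lambda_v}\right\}.
\]
Treating the vertices with $d_v\le\sqrt{\eps_0}\,n$ separately, we get $\Exp[\Psi]\le12(C_0+4/\alpha)\sqrt{\eps_0}\,n$. Hence $\Psi\le\nu n/72$ with probability at least $1-\xi$.

Assume that these two estimates and the conclusions of Lemmas~\ref{lem:low}, \ref{lem:small}, \ref{lem:boost} and~\ref{lem:forests} hold. This has probability at least $1-2\xi-o(1)$. Fix $t\in[p,p^+]$ with $k:=k(t)\ge1$, and take $L$, $P_i$ and $Z_i$ from Lemma~\ref{lem:low}. Note that $k\le k_0$ and $|Z_i|\le3|L|=o(n)$. Let $Q'$ be obtained from $Q$ by deleting the $o(n^2p)$ edges that meet $L\cup X$, and set
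\[
F_i':=P_i\cup(F_i-Z_i)\qquad(i=1,\dots,k).
\]
These are linear forests. By~\ref{L1} they are edge-disjoint from each other and from $Q'$. We have $n-e(F_i')\le n-e(F_i)+6|L|$, and so $\sum_i(n-e(F_i'))=o(n^2p)$.

We construct edge-disjoint Hamilton cycles $C_1,\dots,C_k$ in $G_t$ such that $C_i$ avoids $F'_{i+1},\dots,F'_k$ and has at most $M(n-e(F_i'))$ edges in $Q'$. Suppose that $C_1,\dots,C_{i-1}$ have been found. For $v\notin L$, let $A_v$ be the set of vertices outside $Z_i$ joined to $v$ by an edge of $G_t$ that lies in none of $C_1,\dots,C_{i-1},F_i',\dots,F_k',Q'$. By~\ref{L2},
\[
|A_v|\ge(2k+2\alpha\lambda_v+12)-2(i-1)-2(k-i+1)-\alpha\lambda_v=\alpha\lambda_v+12.
\]
The bound does not deteriorate with $i$, since edges of earlier forests that their cycles did not use have become available.

By Lemma~\ref{lem:small} and Markov's inequality, there is an outcome of the picks in which $|D(S)|\ge4|S|$ for all $S\subseteq V\setminus L$ with $|S|\le cn$, and at most $\nu n/24$ picked edges lie outside $B$. Let $H$ be the union of $F_i'$ and the picked edges. Then $(H,P_i)$ satisfies~\ref{A1}. Since $\dfc(H,P_i)\le n-e(F_i')$, the left-hand side of~\ref{A2} is at most $\nu n/24+\nu n/24+o(n)$. So $(H,P_i)$ is admissible.

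Apply Lemma~\ref{lem:boost} repeatedly. Each time, let $Y$ consist of the current graph $H$, the edges of $Q\setminus Q'$, and the edges of $Q'$ in $C_1,\dots,C_{i-1}$. Then $e(Y)=O(n)+o(n^2p)\le\zeta n^2p$. Each application adds $M$ unused edges of $Q'$ to $H$. After at most $n-e(F_i')$ applications, $H$ contains a Hamilton cycle $C_i$, which has the required properties. As $\xi$ was arbitrary, Theorem~\ref{thm:main} follows.\qed

\section{Proofs of Theorems~\ref{thm:host} and~\ref{thm:graphon}}\label{sec:derive}
We begin with the upper bound on $h$. Suppose that $w$ satisfies~\ref{W2}, $d_*=\Omega(n)$ and $nt\to\infty$. Let $(S,T)$ attain $\rho(w)$. The variable $e_{G_t}(S,T)$ has mean $t\rho(w)(|S|+|T|-n)$, which tends to infinity by~\eqref{eq:rholinear}, and its variance is at most twice its mean. By Fact~\ref{fact:rho}, a.a.s.
\begin{equation}\label{eq:upper}
h(G_t)\le(1+o(1))\,t\rho(w)/2.
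\end{equation}

\subsection{Proof of Theorem~\ref{thm:host}}\label{ssec:hosts}
For $w=\Gamma$ the graphs $G_t$ run through the random subgraph process, and a.a.s.\ $e(G_t)=(1+o(1))t\,e(\Gamma)$ for any given $t=\Omega(1/n)$. Let $t_{2k}$ be the first $t$ with $\delta(G_t)\ge2k$, and let $p_0:=2k/\rho(\Gamma)$. By Fact~\ref{fact:second} and Chernoff's bound, a.a.s.
\begin{equation}\label{eq:window}
\frac{\ln n}{2n}<t_{2k}=O\left(\frac{k+\ln n}{n}\right).
\end{equation}

Trivially $\tauH_k\ge\tau_{2k}$. If $p_0\le\ln n/(2n)$, then $\tau_{2k}\ge(1-\eps)m_k$ by~\eqref{eq:window}. Otherwise $\tauH_k\ge(1-\eps)m_k$ by~\eqref{eq:upper} with $t=(1-\eps/2)p_0$.

For the upper bound, let $t^*:=\max\{t_{2k},(1+\eps/2)p_0\}$ and $p:=\max\{\ln n/(2n),(1+\eps/2)p_0\}$. By~\eqref{eq:window}, a.a.s.\ $p\le t^*=O(p)$. Apply Theorem~\ref{thm:main}, with $\eps/4$ in place of $\eps$, to boundedly many of the values $p,2p,4p,\dots$. In each application $K\ge k$. Hence a.a.s.\ $h(G_{t^*})\ge k$, and so $\tauH_k\le e(G_{t^*})\le\max\{\tau_{2k},(1+\eps)m_k\}$.\qed

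\medskip
Let us check~\ref{W2} for the base graphs of~\cite{AK}. Take $|S|=sn\le|T|=s'n$ with $s\ge\gamma$ and $s+s'\ge1-\nu$, where $\nu$ is small.
\begin{itemize}
\item If $\delta(\Gamma)\ge(\frac12+b)n$, then every vertex has at least $(b-\nu)n$ neighbours in $T$.
\item Suppose that $\delta(\Gamma)\ge(2a+b)n$ and that any two disjoint sets of size at least $an$ have density at least $b$. If $s\ge2a+b/2$, then $S$ and $T$ contain two such sets. Otherwise every vertex has at least $(b/2-\nu)n$ neighbours in $T$.
\item Suppose that $\Gamma$ is $d$-regular with $d=\Omega(n)$ and that its nontrivial eigenvalues have absolute value at most $(1-b)d$. As $(1-s)(1-s')\le ss'+\nu$, the expander mixing lemma gives $e_\Gamma(S,T)\ge dn(bss'-\nu/2)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:graphon}}
We first show that for each $\gamma>0$ there is $\nu>0$ such that
\begin{equation}\label{eq:Wexp}
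\int_{S\times T}W\ge\nu\quad\text{whenever}\quad\mu(S),\mu(T)\ge\gamma\ \text{ and }\ \mu(S)+\mu(T)\ge1-\nu.
\end{equation}
We use weak limits, as in~\cite{GHP}. Take counterexamples with $\nu\to0$, and let $f_1,f_2:[0,1]\to[0,1]$ be subsequential weak limits in $L^2$ of their indicators. The integral operator of $W$ is compact, so $\int W(x,y)f_1(x)f_2(y)=0$. Thus $W$ vanishes on $S\times T$, where $S:=\{f_1>0\}$ and $T:=\{f_2>0\}$. These sets have positive measure, and $\mu(S)+\mu(T)\ge1$. If $A:=S\cap T$ is null, this contradicts~\ref{G1}. Otherwise $W$ vanishes on $A\times(S\cup T)$, and the complement of $S\cup T$ has measure at most $\mu(A)$. After shrinking $A$ to measure $\frac12$ if necessary, we get a peninsula, contradicting~\ref{G3}.

Given the types, $\RG(n,pW)$ is the graph $G_p$ for $w(i,j):=W(x_i,x_j)$, $i\ne j$. Fix $\xi>0$. With probability at least $1-\xi-o(1)$ all of the following hold.
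\begin{enumerate}[label=(\roman*)]
\item\label{i} The cut distance between $w$ and $W$ is $o(1)$; see~\cite[Lemma~10.16]{Lov}.
\item\label{ii} For all $a\ge0$, at most $ng_W(a)/\xi$ types have $W$-degree at most $a$. This is Daniels' inequality~\cite{Dan}: the empirical distribution function of an independent sample stays below $1/\xi$ times the true one with probability at least $1-\xi$.
\item\label{iii} $d_i\ge n\deg_W(x_i)/2$ for all $i$. By Chernoff's bound this fails with probability at most $n\int e^{-n\deg_W(x)/10}\,\mathsf dx=n\int_0^\infty e^{-s}g_W(10s/n)\,\mathsf ds$, which is $o(1)$ by~\ref{G2} and dominated convergence.
\item\label{iv} $d_*=(\beta+o(1))n$ and $\rho(w)\le(\rho(W)+o(1))n$. The first follows from Chernoff's bound. The second follows from the law of large numbers, applied to almost optimal sets for $\rho(W)$.
\end{enumerate}
It suffices to prove the conclusion for an arbitrary deterministic sequence of outcomes with these properties. Condition~\ref{W1} follows from \ref{ii}, \ref{iii} and~\ref{G2}. Condition~\ref{W2} follows from~\ref{i} and~\eqref{eq:Wexp}. If $\beta=0$, Theorem~\ref{thm:main} finishes the proof.

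Let $\beta>0$. Then $\rho(W)>0$ by~\eqref{eq:rholinear} and~\ref{iv}. We claim that $\rho(w)\ge(\rho(W)-o(1))n$. Fix $\gamma>0$ and the corresponding $\nu$ from~\ref{W2}. Let $|S|\le|T|$ and $|S|+|T|-n=yn>0$.
\begin{itemize}
\item If $|S|\le\gamma n$, then $w(S,T)\ge|S|(d_*-\gamma n)\ge(\beta-\gamma-o(1))yn^2$ for $\gamma<\beta$, and $\beta\ge\rho(W)$.
\item If $|S|>\gamma n$ and $y\le\nu$, then $w(S,T)\ge\nu n^2\ge\rho(W)yn^2$.
\item If $y>\nu$, then $w(S,T)\ge(\rho(W)-o(1))yn^2$ by~\ref{i}.
\end{itemize}
This proves the claim. If $np$ is bounded, then a.a.s.\ $\delta(G)=0$. If $np\to\infty$, the two bounds follow from Theorem~\ref{thm:main} and~\eqref{eq:upper}.\qed

\section{Concluding remarks}
\subsection{The exact value beyond the transition}
When $d_*=\Omega(n)$ and $\delta(G_p)\ge(1-o(1))p\rho(w)$, we determine $h(G_p)$ only up to a factor $1+o(1)$. For regular base graphs this is the range $k\gg\ln n$, where we obtain $\tauH_k=(1+o(1))\tau_{2k}$ but not equality. In this range there need not be spare edges at most vertices, so an exact result would call for decomposition methods such as those of~\cite{KO}. We expect the following analogue of a conjecture of K\"uhn, Lapinskas and Osthus~\cite{KLO}.

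\begin{conjecture}
Suppose that $W$ satisfies \ref{G1}--\ref{G3} and $p=p(n)\in(0,1]$. Then a.a.s.\ $2h(\RG(n,pW))$ is the largest degree of an even-regular spanning subgraph of $\RG(n,pW)$.
\end{conjecture}
Theorem~\ref{thm:graphon} proves this when $\essinf\deg_W=0$, and proves it asymptotically in general.

\subsection{Sparse base graphs}
Lemma~\ref{lem:clean} rests on the regularity lemma, so our method does not reach base graphs with $o(n^2)$ edges, such as the sparser pseudorandom graphs of~\cite{AK,CCIW}. It would be interesting to know for which sparse irregular base graphs Theorem~\ref{thm:host} remains true.

\appendix
\section{Calculations for Corollary~\ref{cor:frieze}}
By \eqref{eq:rholinear} and~\eqref{eq:window}, a.a.s.\ $\tau_{2k}\ge2m_k$ if $k\le c\ln n$ and $c$ is small. Theorem~\ref{thm:host} then gives the first assertion of~\ref{cor:a}. From now on $k=\Omega(\ln n)$.

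Let $\psi(y):=1-y+y\ln y$. Suppose that $X$ is binomial with $\Omega(n)$ trials and mean $\bar x$, and that $j\le\bar x$. Chernoff's bound gives $\Pr[X\le j]\le\exp(-\bar x\psi(j/\bar x))$, and this bound decreases in $\bar x$. If $\bar x=O(\ln n)$, then Stirling's formula gives $\Pr[X=j]=\exp(-\bar x\psi(j/\bar x)-o(\ln n))$.

Let $\eps'>0$ be a small constant, $t_\pm:=(1\pm\eps')2k/\rho(\Gamma)$ and $j:=2k-1$. In the setting of~\ref{cor:b}, the degree in $G_{t_\pm}$ of a vertex with degree $(\beta+o(1))n$ in $\Gamma$ has mean $\bar x=(1\pm\eps'+o(1))2k\beta/\rho$. Hence
\[
\bar x\psi(j/\bar x)=(1+O(\eps'))\,\frac{2k\beta}{\rho}\,\psi(\rho/\beta)=(1+O(\eps'))\,\frac{k}{k^*}\ln n.
\]
If $k\le(1-\eps)k^*$, the expected number of vertices of degree less than $2k$ in $G_{t_+}$ tends to infinity. By Fact~\ref{fact:second}, a.a.s.\ $\tau_{2k}\ge(1+\eps'/2)m_k$. If $k\ge(1+\eps)k^*$, a union bound shows that a.a.s.\ $\delta(G_{t_-})\ge2k$, so that $\tau_{2k}\le(1-\eps'/2)m_k$. In both cases Theorem~\ref{thm:host}, with $\eps'/4$ in place of $\eps$, gives~\ref{cor:b}.

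Finally, if $\Gamma$ is regular, then $\rho(\Gamma)=\delta(\Gamma)$ by Fact~\ref{fact:rho}. At time $t_+$ we have $\bar x\psi(j/\bar x)=O(\eps'^2k)$. For $k=O(\ln n)$ and small $\eps'$ this is at most $\frac12\ln n$, and we conclude as in the first case.

\end{document}
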